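\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\ez}{\varepsilon_0}
\newcommand{\rmax}{r_{\max}}
\newcommand{\Lr}{L_{\rm row}}
\newcommand{\Lc}{L_{\rm col}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{The threshold for exact recovery of a noisy matrix:\\ the lattice approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A low-rank matrix $A$ has entries in $\ez\Z$. We see a few of them, chosen at random and corrupted by noise, and want to recover $A$ exactly. The existing general method approximates $A$ in the infinity norm and then rounds. It assumes incoherence, and its sample size grows like $\ez^{-2}$.

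We determine how many samples each individual matrix needs. First, for every noise distribution and without incoherence, one estimator recovers every matrix almost as soon as that matrix can be told apart from its single nearest competitor. The loss is polynomial in the rank and polylogarithmic in the other parameters. Second, for incoherent matrices of bounded rank, with entries and noise of constant size, this is achieved in polynomial time. Under a mild arithmetic condition the algorithm attains a sharp threshold, given by the shortest vector in the row and column lattices of $A$. For a product of two random fixed-point factors the threshold density is $24\sigma^2\log n/(\ez n)$, which is linear in $1/\ez$. Third, assuming that Learning with Errors is hard, this gain is impossible in polynomial time once the rank is a small power of the dimension.

The key step is a counting theorem for integer matrices of low rank, proved with dissociated sets.
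\end{abstract}

\section{Introduction}

\subsection{Problem description}

Fix a precision $\ez>0$. A \emph{grid} vector or matrix is one whose entries lie in $\ez\Z$. Let $A\ne0$ be an unknown $m\times n$ grid matrix of rank $r$. A random set $\Omega$ contains each position independently with a known probability $p$, and we observe
\[
W_{ij}=A_{ij}+Z_{ij},\qquad (i,j)\in\Omega,
\]
where the noise $Z$ is independent of $\Omega$. We know upper bounds $r\le\rmax$ and $\|A\|_\infty\le K_A$. The task of \emph{exact recovery} is to output $A$ itself. This is the problem studied by Tran and Vu \cite{TV}.

\subsection{Parameters and notation}

Let $N=m+n$. We write $|v|$ for the Euclidean norm of a vector and $v(j)$ for its coordinates. For a matrix, $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_\infty$ and $\|\cdot\|_0$ are the spectral norm, the Frobenius norm, the largest absolute entry and the number of nonzero entries. The matrix $B_\Omega$ agrees with $B$ on $\Omega$ and vanishes elsewhere, and $B_{IJ}$ is a submatrix.

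The \emph{coherence} $\mu$ of $A$ is the least number such that $\|v\|_\infty^2\le \mu r|v|^2/n$ on the row space and $\|u\|_\infty^2\le\mu r|u|^2/m$ on the column space. This is the usual parameter $\mu_0$. The letters $c,C$ denote positive constants, and ``with high probability'' means with probability $1-o(1)$ as $N\to\infty$.

\subsection{A brief summary of existing results}

\subsubsection{Recovery without noise}
Cand\`es and Recht \cite{CR} and Cand\`es and Tao \cite{CT} showed that convex optimization recovers incoherent matrices from few entries. The optimal worst-case sample size $O(\mu rN\log N)$ was reached recently by Hariri \cite{H} and by Yan et al.\ \cite{Y}. The latter paper also proves a uniqueness theorem over arbitrary fields, under an algebraic form of incoherence.

\subsubsection{Recovery with noise: the infinity norm approach}
An estimate with entrywise error below $\ez/2$ can be rounded to $A$. Entrywise bounds were proved in \cite{AFWZ,CCFMY} under a bound on the condition number, and in \cite{BV} under a gap condition. Tran and Vu \cite{TV} removed both conditions. Their base case has $m\asymp n$, and rank, coherence, entries and noise all bounded. There they need a lower bound on $\|A\|$ and
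\begin{equation}\label{eq:TV}
p\ge C\max\{\log^4N,\ \ez^{-2}\}\,\frac{\log^6N}{N}.
\end{equation}
They point out that quadratic growth in $1/\ez$ is a common feature of the noisy recovery results.

Within this approach the growth cannot be avoided, whatever $A$ is. Take $v$ in the row space with $\|v\|_\infty=\ez$. Under standard Gaussian noise, $A$ and the real matrix $A+e_1v^T$ are indistinguishable when $p=o(\ez^{-2}/N)$. But the second matrix is usually not a grid matrix, so it is no obstacle to exact recovery.

\subsubsection{Sharp thresholds and hardness}
Thresholds for exact recovery are known in block models, where the rows and columns fall into clusters \cite{ADD,AS,YP}. A grid matrix of bounded rank is more general: when $\ez$ is small, all its rows may be distinct. Hardness of completion is known for adversarial sets $\Omega$ \cite{HMRW,CH}. Hardness of recovering a sparse, and hence coherent, submatrix is known under the planted clique conjecture \cite{CLR}.

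\medskip
\noindent\textbf{Question 1.} \emph{How many noisy entries does a given grid matrix need for exact recovery, and when does an efficient algorithm achieve this number?}

\subsection{New results: an answer to Question 1}

\subsubsection{The general setting and the general theorem}

\begin{setting}[Noise]\label{set:noise}
The $Z_{ij}$ are independent, and one of the following holds.
\begin{itemize}
\item[(K)] They have a common \emph{known} law, which is arbitrary. Let $P_x$ be the law of $x+Z_{ij}$, and let $h(x)=1-\int\sqrt{dP_0\,dP_x}$ be the squared Hellinger distance.
\item[(S)] Their laws are unknown and \emph{subgaussian}: $\E e^{tZ_{ij}}\le e^{\sigma^2t^2/2}$ for all real $t$, with $\sigma$ known. Let $h(x)=1-e^{-x^2/8\sigma^2}$.
\end{itemize}
\end{setting}

The two definitions of $h$ agree for $N(0,\sigma^2)$ noise. Model (S) contains the noise model of \cite{TV}. For a vector or matrix $D$, let $d(D)$ be the sum of $h$ over its entries. A \emph{competitor} of $A$ is a grid matrix $B\ne A$ with $\rank B\le\rank A$. Define
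\[
\delta(A)=\inf\{d(B-A): B\text{ a competitor of }A\},\qquad
\ell=\Bigl\lceil 3\rmax\log_2\frac{4\rmax K_A}{\ez}\Bigr\rceil .
\]

\begin{theorem}\label{thm:general}
There are a universal constant $C$ and an estimator, not depending on $A$, such that the following holds for every $A$.
\begin{enumerate}
\item[(a)] If $p\ge C\ell^2(\ell+\log N)/\delta(A)$, the estimator outputs $A$ with probability at least $1-N^{-10}$.
\item[(b)] In model (K), if $p\,\delta(A)<1/50$, there is a competitor $B$ such that every estimator fails with probability at least $2/5$ on one of $A$ and $B$.
\end{enumerate}
\end{theorem}

Suppose that $\rmax$ and the number of bits per entry are polylogarithmic. Then the density needed by $A$ is $1/\delta(A)$ up to a polylogarithmic factor. Finding $A$ among all low-rank matrices takes hardly more data than choosing between $A$ and one known alternative. This is instance optimality with respect to the two-point benchmark of Cai and Low \cite{CL}. There is no assumption on coherence or singular values, and in model (K) none on the moments of the noise.

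\subsubsection{The algorithm and the sharp threshold}

\begin{setting}[Base case]\label{set:base}
The noise follows model (S). The numbers $\rmax$, $\mu$, $K_A$, $\sigma$, $1/\sigma$, $m/n$ and $n/m$ are bounded by known constants. The precision $\ez$ may depend on $N$ in any way.
\end{setting}

Let $\Lr$ and $\Lc$ be the lattices of grid vectors in the row space and the column space of $A$. Put
\[
d_*=\inf\{d(v): v\ne0,\ v\in\Lr\text{ or }v\in\Lc\},\qquad p_*(A)=\frac{\log N}{d_*}.
\]
Adding a lattice vector to a row or column produces a competitor, so $\delta(A)\le d_*$. By Lemma \ref{lem:factor}, $d_*$ is attained at a vector $v_*$ with bounded entries, and
\begin{equation}\label{eq:range}
\frac{c\log N}{\ez N}\le p_*(A)\le\frac{C\log N}{\ez^2N}.
\end{equation}
Transposing if necessary, assume $v_*\in\Lr$. Define the neighborhood
\[
\mathcal N(A)=\{A+\one_Sv_*^T:\ S\subset[m],\ |S|\le N/\log N\}.
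\]

We call $A$ \emph{$\gamma$-stable} if every vector in the row or column space that has at least a $1-\gamma$ fraction of its coordinates in $\ez\Z$ is a grid vector. In other words, the lattices do not depend on a few exceptional coordinates.

Every grid matrix can be written as $\ez XMY^T$ with integer factors and an $r\times r$ core $M$. The algorithm guesses $O(r^2)$ numbers that describe the geometry of the two lattices, and then rounds the factors. For a positive vector $\beta$, write $\|w\|_\beta=\sum_b\beta_b|w_b|$. The constant $C_0$ is large and the constants $c_0,\theta$ are small.

\begin{algorithm}[Round the Factors, \textbf{RF}]\label{alg}\
\begin{enumerate}
\item \emph{Splitting.} Assign each observation to $\Omega_1,\Omega_2,\Omega_3$ with probabilities $\theta,1-2\theta,\theta$.
\item \emph{Low-rank approximation.} Let $\hat A=\hat U\hat\Sigma\hat V^T$ be the rank-$\rmax$ truncated SVD of $(\theta p)^{-1}W_{\Omega_1}$. Let $f_i$ and $g_j$ be the rows of $\hat U\hat\Sigma/\sqrt N$ and $\hat V\hat\Sigma/\sqrt N$, each padded with $\rmax$ zeros.
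\item \emph{Building a list.} A \emph{guess} consists of a rank $1\le\rho\le\rmax$, a nonsingular $M\in\Z^{\rho\times\rho}$, positive $\alpha,\beta\in\Z^\rho$ with $\ez\sum_{a,b}\alpha_a|M_{ab}|\beta_b\le C_0$, and two $2\rmax\times\rho$ matrices $T,T'$ with entries in $[-C_0,C_0]\cap c_0\ez^2\Z$. For every guess do the following.
\begin{enumerate}
\item Let $\hat x_i$ minimize $|Tx-f_i|$ over $x\in\Z^\rho$ with all $|x_a|\le\alpha_a$. Let $\hat y_j$ minimize $|T'y-g_j|$ over $y\in\Z^\rho$ with all $|y_b|\le\beta_b$.
\item Let $w_i$ and $z_j$ minimize, respectively,
\[
\sum_{j:(i,j)\in\Omega_2}(W_{ij}-\ez\langle w,\hat y_j\rangle)^2
\quad\text{and}\quad
\sum_{i:(i,j)\in\Omega_2}(W_{ij}-\ez\langle \hat x_i,z\rangle)^2
\]
over $w,z\in\Z^\rho$ with $\ez\|w\|_\beta\le C_0$ and $\ez\|z\|_\alpha\le C_0$.
\item Put $(\ez w_i^TM^{-1}z_j)_{i,j}$ on the list if it is a grid matrix with entries in $[-C_0,C_0]$.
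\end{enumerate}
\item \emph{Selection.} Let $G$ be the number of guesses. Keep the listed $B$ for which $\|(W-B)_{\Omega_3}\|_F^2$ is within $4\sigma^2\log(GN)$ of its minimum over the list. Among the kept matrices of least rank, output one minimizing $\|(W-B)_\Omega\|_F$.
\end{enumerate}
\end{algorithm}

The cost is one SVD and $(C/\ez)^{O(\rmax^2)}N^2$ further operations. This is polynomial whenever $p_*(A)\le1$, since \eqref{eq:range} then gives $1/\ez=O(N/\log N)$.

\begin{theorem}\label{thm:sharp}
In the base case, fix $\eta,\gamma\in(0,1)$, and choose $\theta$ small enough in terms of $\eta$.
\begin{enumerate}
\item[(a)] Let $A$ be $\gamma$-stable and $p\ge(1+\eta)p_*(A)$. If the hidden matrix is $A$, or any other member of $\mathcal N(A)$, then \textbf{RF} recovers it with high probability.
\item[(b)] Let the noise be $N(0,\sigma^2)$ and $p\le(1-\eta)p_*(A)$. Then every estimator, even one that is told $A$, has success probability $o(1)$ on some member of $\mathcal N(A)$.
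\item[(c)] Without stability, \textbf{RF} with a different selection step recovers $A$ with high probability in polynomial time whenever $p\ge C\ell^2(\ell+\log N)/\delta(A)$.
\end{enumerate}
\end{theorem}

The lower end of \eqref{eq:range} is attained by a product of two random factors stored in fixed-point arithmetic.

\begin{corollary}\label{cor:random}
Fix $r$ and $\sigma$. Let $X,Y$ be independent uniform $n\times r$ matrices with entries in $\{-H,\dots,H\}$, where $H\to\infty$ and $H\le\sqrt n$. Let $A=(X/H)(Y/H)^T$, so that $\ez=H^{-2}$. With high probability $A$ is in the base case and $\frac14$-stable, and
\[
p_*(A)=(24+o(1))\,\frac{\sigma^2\log n}{\ez\, n}.
\]
\end{corollary}

For example, let $\ez\asymp n^{-0.6}$. The infinity norm approach then fails even when all entries are observed, while \textbf{RF} needs $O(n^{1.6}\log n)$ of them.

\subsubsection{Large rank}

The running time of \textbf{RF} grows quickly with the rank. A standard cryptographic assumption rules out a polynomial dependence.

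\begin{assumption}[Learning with Errors]\label{ass:lwe}
Fix any constant $b\ge1$. Let $r=\nu^2$ and let $q\in[r^b,2r^b]$ be prime. Let $R\in\Z_q^{r\times\nu}$ and $s\in\Z_q^\nu$ be uniform, and let $e\in\Z^r$ have independent rounded $N(0,\nu)$ entries. No randomized algorithm running in time polynomial in $\nu$ finds $s$ from $(R,\ Rs+e \bmod q)$ with probability at least $1/2$ for all large $\nu$.
\end{assumption}

Regev \cite{Reg} derived this assumption from the worst-case quantum hardness of approximating lattice problems within polynomial factors.

\begin{theorem}\label{thm:hard}
Fix $a,\eta\in(0,1)$ and let the noise be $N(0,1)$. Consider the grid matrices with
\[
|m-n|\le1,\quad \mu\le3,\quad \|A\|_\infty\le1,\quad r\le N^\eta,\quad \ez\asymp N^{-a},\quad \delta(A)\ge\ez N^{1-\eta}.
\]
Under Assumption \ref{ass:lwe}, no randomized polynomial-time algorithm recovers each of them with probability at least $2/3$ at the density $p=\min\{1,\ \ez^{-2}N^{-1-\eta}\}$.
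\end{theorem}

By Theorem \ref{thm:general}, the density $\ez^{-1}N^{-1+O(\eta)}$ suffices for these matrices. So at large rank the factor $\ez^{-2}$ of the infinity norm approach is a computational barrier, even where it is not a statistical one.

\subsubsection{Remarks}

\begin{remark}[Incoherence]
In model (S) one always has $\delta(A)\ge h(\ez)\min\{m,n\}/(\mu r)$. Indeed, suppose a competitor $B$ changes fewer than $\min\{m,n\}/(\mu r)$ entries. The unchanged rows span the row space of $A$, so the rows of $B-A$ lie in that space, and they are too sparse to be nonzero. Thus, statistically, incoherence is just one way to bound $\delta(A)$. For efficient algorithms some such assumption appears necessary, in view of \cite{CLR}.
\end{remark}

\begin{remark}[Stability is needed for the formula]
Let $x=H\one+e_1$, $y=x+\one$, $\ez=H^{-2}$ and $A=\ez xy^T$. Then $d_*\asymp\ez N$. However, $A-A^T=\ez(e_1\one^T-\one e_1^T)$, so $\delta(A)=O(\ez^2N)$. Here the nearest competitor is not a lattice change of a row or a column.
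\end{remark}

\begin{remark}[Scope]
The estimator of Theorem \ref{thm:general} is an exhaustive search, and we do not claim that the power of $\ell$ is optimal. The alternatives in the lower bounds may exceed the entry bound $K_A$. In Theorem \ref{thm:sharp} their entries remain bounded by a constant. Theorem \ref{thm:general} holds with the same proof if competitors are restricted to entries of size at most $(\ell+1)K_A$.
\end{remark}

\noindent\textbf{Structure of the rest of the paper.} Section 2 proves Theorem \ref{thm:general} through a counting theorem. Section 3 studies the two lattices. Section 4 proves Theorem \ref{thm:sharp} and Corollary \ref{cor:random}, and Section 5 proves Theorem \ref{thm:hard}.

\section{Proof of the general guarantee for recovery}

\subsection{Proof sketch}

Let $\mathcal M$ be the set of grid matrices with rank at most $\rmax$ and entries in $[-K_A,K_A]$. A union bound over $\mathcal M$ does not work, because a competitor of $A$ may itself have a huge number of very close neighbors. We therefore discard every matrix whose own lattices contain a short vector of a certain kind. Few matrices remain near $A$, for the following reason: a short additive relation among rows of $A$ must also hold among the corresponding rows of any remaining matrix, provided those rows are close.

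Call $B$ \emph{$\Delta$-separated} if $d(v)\ge\Delta$ for every nonzero $v$ that is a signed sum of at most $\ell$ rows of $B$, or of at most $\ell$ columns. Repetitions are allowed. The following theorem is the core of the argument.

\begin{theorem}\label{thm:count}
Let $A\in\mathcal M$, $\Delta>0$ and $t\ge1$. The number of $\Delta$-separated $B\in\mathcal M$ with $d(B-A)\le t\Delta$ is at most $\exp(C_1t\,\ell^2(\ell+\log N))$, for a universal constant $C_1$.
\end{theorem}

We use three standard facts. First, the Hellinger distance is a translation invariant metric. Hence $d(-D)=d(D)$, and $\sqrt d$ satisfies the triangle inequality.

Second, define the \emph{score} $\Phi(B)$ to be the likelihood of $B$ in model (K), and to be $\exp(-\|(W-B)_\Omega\|_F^2/2\sigma^2)$ in model (S). If $A$ is the hidden matrix and $D=B-A$, then
\begin{equation}\label{eq:bhat}
\Pr(\Phi(B)\ge\Phi(A))\le\E\sqrt{\Phi(B)/\Phi(A)}\le\prod_{i,j}(1-p\,h(D_{ij}))\le e^{-p\,d(D)}.
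\end{equation}
In model (K) the middle step is the definition of $h$. In model (S) it follows from $\E e^{(2Z_{ij}x-x^2)/4\sigma^2}\le e^{-x^2/8\sigma^2}$.

Third, in model (K) the product in \eqref{eq:bhat} is the Hellinger affinity between the laws of the data under $A$ and under $B$, and it is at least $1-p\,d(D)$. The total variation distance between these laws therefore satisfies
\begin{equation}\label{eq:tv}
\mathrm{TV}\le\sqrt{2p\,d(D)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:general} using Theorem \ref{thm:count}}\label{sec:select}

Put $\Delta=C\ell^2(\ell+\log N)/p$, so that $\delta(A)\ge\Delta$ in part (a). Given a list $\mathcal L\subset\mathcal M$, consider the following rule.
\begin{quote}
Discard $B\in\mathcal L$ if it is not $\Delta$-separated, or if some other $B'\in\mathcal L$ has $\rank B'\le\rank B$ and $d(B'-B)<\Delta$. Output a survivor with the largest score.
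\end{quote}

Suppose $A\in\mathcal L$. Adding a nonzero signed sum of rows of $A$ to one row gives a competitor, and likewise for columns. So $A$ is $\Delta$-separated, and it survives. Every other survivor $B$ has $d(B-A)\ge\Delta$. This follows from $\delta(A)\ge\Delta$ if $\rank B\le\rank A$, and from the second test otherwise.

By Theorem \ref{thm:count} and \eqref{eq:bhat}, the probability that some $\Delta$-separated $B\in\mathcal M$ with $d(B-A)\ge\Delta$ scores at least as high as $A$ is at most
\[
\sum_{t\ge1}\exp\bigl((C_1(t+1)-Ct)\,\ell^2(\ell+\log N)\bigr)\le N^{-10},
\]
for $C$ large. Outside this event, the rule outputs $A$ from \emph{every} list containing $A$, even a list that depends on the data. Taking $\mathcal L=\mathcal M$ proves (a).

For (b), choose a competitor with $p\,d(B-A)<1/50$. Then $\mathrm{TV}\le1/5$ by \eqref{eq:tv}, so the two failure probabilities add up to at least $4/5$. \qed

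\subsection{Proof of Theorem \ref{thm:count}}

A family of vectors is \emph{dissociated} if all its subset sums are distinct. Passing to a maximal dissociated subfamily is a standard device in additive combinatorics \cite{Ch,TaoVu}.

Let $a_i$ and $b_i$ be the rows of $A$ and $B$. Call $i$ \emph{good} if $d(b_i-a_i)<\Delta/\ell^2$, and \emph{bad} otherwise. There are at most $t\ell^2$ bad indices. Let $F$ be a maximal set of good indices for which $(a_f)_{f\in F}$ is dissociated.

\emph{The set $F$ is small.} Let $k=|F|\ge1$ and $H=K_A/\ez\ge1$. A vector in the row space of $A$ is determined by a fixed set of at most $\rmax$ coordinates. Counting subset sums gives $2^k\le(3kH)^{\rmax}$. Thus $u=k/\rmax$ satisfies $2^u\le3u\rmax H$. Since $u\le2^{u/2}$ for $u\ge4$, we get $u\le2\log_2(4\rmax H)$, and so $k\le\ell-1$.

\emph{Relations pass from $A$ to $B$.} Let $i\notin F$ be good. By maximality, $a_i=\sum_{f\in F}c_fa_f$ for some $c_f\in\{0,\pm1\}$. For any such representation,
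\[
v:=b_i-\sum_{f\in F}c_fb_f=(b_i-a_i)-\sum_{f\in F}c_f(b_f-a_f).
\]
The triangle inequality, applied to the right side, gives $d(v)<\Delta$. The left side is a signed sum of at most $\ell$ rows of $B$. Since $B$ is separated, $v=0$, that is,
\begin{equation}\label{eq:relation}
b_i=\sum_{f\in F}c_fb_f .
\end{equation}

\emph{Encoding $B$.} Choose a nonsingular submatrix $B_{IJ}$ of order $\rank B$, and record $I$ and $J$. For each row that is bad or in $F$, record its index, which of the two kinds it is, and its entries in the columns $J$. Together with $A$, this record determines $B_{[m]J}$ through \eqref{eq:relation}. Make the analogous record for columns, which determines $B_{I[n]}$. Then $B=B_{[m]J}B_{IJ}^{-1}B_{I[n]}$ is determined.

There are at most $(N+1)^{2\rmax}$ choices for $I,J$. At most $4t\ell^2$ rows and columns are recorded, each in at most $2N(2H+1)^{\rmax}\le2^{\ell+1}N$ ways. The bound follows. \qed

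\section{The row and column lattices}

In Sections 3.1 and 4 we are in the base case, and constants may depend on its parameters and on $\eta,\gamma$.

\subsection{Integer factorization and short vectors}

We have $d(v)\le|v|^2/8\sigma^2$ for all $v$, and $d(v)\asymp|v|^2$ when $\|v\|_\infty$ is bounded. Since $h(x)$ is concave in $x^2$, we also have $d(v)\ge h(\|v\|_\infty)|v|^2/\|v\|_\infty^2$. So for $v$ in the row space,
\begin{equation}\label{eq:flat}
h(\|v\|_\infty)\le\frac{\mu r}{n}\,d(v).
\end{equation}
In particular, deleting a fraction $\tau$ of the coordinates removes at most a fraction $\tau\mu r$ of $d(v)$. The same holds for $|v|^2$, and for the column space.

\begin{lemma}\label{lem:factor}
We can write $A=\ez XMY^T$, where $X,M,Y$ are integer matrices, $M$ is $r\times r$ and nonsingular, $\Lc=\ez X\Z^r$ and $\Lr=\ez Y\Z^r$, so that the following holds. Let $\alpha_a$ and $\beta_b$ be the infinity norms of the columns of $X$ and $Y$.
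\begin{enumerate}
\item[(i)] $|Xz|\asymp\sqrt N\|z\|_\alpha$ and $|Yw|\asymp\sqrt N\|w\|_\beta$ for all $z,w\in\R^r$.
\item[(ii)] $\ez\sum_{a,b}\alpha_a|M_{ab}|\beta_b\le C$. In particular, all entries of $X,M,Y$ are $O(1/\ez)$.
\item[(iii)] $c\ez^2N\le d_*\le C\ez N$, and $d_*$ is attained at a vector with $\|v_*\|_\infty\le C$.
\item[(iv)] Let $C'$ be a constant and $\tau\ge1/d_*$. Over the nonzero vectors of either lattice with $\|v\|_\infty\le C'$, we have $\sum_v e^{-\tau d(v)}=O(e^{-\tau d_*})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every lattice of rank $r$ has a basis for which the product of the lengths is at most $2^{r(r-1)/4}$ times the covolume \cite{LLL}. After scaling the vectors to unit length, such a basis has least singular value at least $c$. Let the columns $X_a$ and $Y_b$ form such bases of $\Lc/\ez$ and $\Lr/\ez$.

Then $A/\ez=XR$ for an integer matrix $R$. The rows of $R$ lie in the row space of $A$, so $R=MY^T$ with $M$ integral. Incoherence gives $|X_a|\asymp\sqrt N\alpha_a$ and $|Y_b|\asymp\sqrt N\beta_b$, which proves (i). For (ii), note that
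\[
\ez^2\sum_{a,b}|X_a|^2M_{ab}^2|Y_b|^2\le C\|A\|_F^2\le CN^2,
\]
and that every row and column of $M$ has a nonzero entry.

(iii) The lower bound follows from \eqref{eq:flat} and $\|v\|_\infty\ge\ez$. If $M_{ab}\ne0$, then $\min\{\alpha_a,\beta_b\}^2\le C/\ez$. So one of $\ez X_a$, $\ez Y_b$ has squared length at most $C\ez N$, which gives the upper bound.

If $\ez$ is below a small constant, \eqref{eq:flat} now bounds the entries of every lattice vector with $d(v)\le2d_*$. Otherwise $X$ and $Y$ have bounded entries. Take a nonzero $v=\ez Yw\in\Lr$, and let $J=\{j:|v(j)|\le C_2\}$ for a large constant $C_2$. If the rows of $Y$ indexed by $J$ have rank $r$, Cramer's rule bounds $w$. If not, Cramer's rule gives a nonzero $v'\in\Lr$ that vanishes on $J$ and has $\|v'\|_\infty\le C_2$, and then $d(v')\le d(v)$. The same applies to $\Lc$. So the infimum may be restricted to a finite set of bounded vectors.

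(iv) Distinct lattice points are at distance at least $c\sqrt{d_*}$. A bounded vector with $d(v)\le td_*$ has length at most $C\sqrt{td_*}$. By comparing volumes, there are $O(t^{r/2})$ such vectors. Now sum over the shells $td_*\le d(v)<(t+1)d_*$.
\end{proof}

\subsection{The competitors of a stable matrix}

The next lemma holds for any rank. Its first step, finding a large zero block in a sparse matrix of low rank, is familiar from communication complexity \cite{GL}.

\begin{lemma}\label{lem:local}
Let $A$ be $\gamma$-stable, and let $B$ be a grid matrix with $\rank B\le r$ and $\|B-A\|_0\le\gamma^2mn/(2r)$. Then $\rank B=r$. There are sets $I,J$, omitting at most $\gamma m$ rows and $\gamma n$ columns, and vectors $v_1,\dots,v_m\in\Lr$, $u_1,\dots,u_n\in\Lc$, such that
\[
(B-A)_{ij}=v_i(j)\ \text{ if } j\in J,\qquad (B-A)_{ij}=u_j(i)\ \text{ if } i\in I.
\]
We have $v_i=0$ for $i\in I$ and $u_j=0$ for $j\in J$. Given $A$, these vectors determine $B$. If all $u_j$ vanish, the rows of $B-A$ are the $v_i$.
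\end{lemma}

\begin{proof}
Let $I$ index the rows of $B-A$ with at most $\gamma n/(2r)$ nonzero entries. It omits at most $\gamma m$ rows. The rows in $I$ are spanned by at most $2r$ of them, so their supports cover at most $\gamma n$ columns. Let $J$ consist of the other columns. Then $B_{IJ}=A_{IJ}$.

Write $A=PQ^T$ with real factors having $r$ columns and rows $P_i$, $Q_j$. If a vector in the row space vanishes on $J$, stability makes all its real multiples grid vectors, so it is zero. Hence $Q_J$ has rank $r$, and similarly so does $P_I$. Thus $B_{IJ}=P_IQ_J^T$ has rank $r$, and we can write $B=P'Q'^T$ with $P'_I=P_I$ and $Q'_J=Q_J$.

Set $v_i=Q(P'_i-P_i)$ and $u_j=P(Q'_j-Q_j)$. These vectors satisfy the displayed identities, so they are grid vectors by stability. They determine $P'$ and $Q'$, which gives the remaining claims.
\end{proof}

\section{Proof of the sharp threshold}

The plan of first getting most rows right and then refining each row separately comes from community detection \cite{AS,YP}. In Sections 4.1 and 4.2 we assume $p\ge(1+\eta)p_*$, and the hidden matrix is $A'=A+\one_Sv_*^T\in\mathcal N(A)$. Note that
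\[
pd_*\ge(1+\eta)\log N,\qquad Np\ge\log N,\qquad |v_*|^2=O(d_*).
\]

\subsection{The list contains the hidden matrix}

\begin{lemma}\label{lem:list}
With high probability, the list built by \textbf{RF} contains $A'$. This does not require stability.
\end{lemma}

\begin{proof}
\emph{Step 1: the spectral estimate.} Let $E=(\theta p)^{-1}W_{\Omega_1}-A'$. We use two known results.
\begin{itemize}
\item If $(\xi_k)$ and $(\zeta_k)$ are sequences of independent symmetric variables with $\Pr(|\xi_k|>t)\le C\,\Pr(|\zeta_k|>t)$ for all $t>0$, then $\E\|\sum\xi_kB_k\|\le C\,\E\|\sum\zeta_kB_k\|$ for fixed matrices $B_k$ \cite[Lemma 4.6]{LT}.
\item A matrix with i.i.d.\ centered entries has expected spectral norm at most $C$ times the expected largest length of a row or column \cite{Seg}.
\end{itemize}
Let $\Xi$ be a standard Gaussian matrix. By symmetrization and these results,
\[
\E\|E\|\le Cp^{-1}\E\|\Xi_{\Omega_1}\|\le Cp^{-1}\sqrt{Np+\log N}\le C\sqrt{N/p}.
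\]
Here we used that each row or column $\xi$ of $\Xi_{\Omega_1}$ has $\E e^{|\xi|^2/4}\le e^{Np}$.

Now $\|\hat A-A'\|_F\le2\sqrt{2\rmax}\,\|E\|$ and $1/p\le d_*/\log N$. Also $\|A'-A\|_F^2=o(Nd_*)$. By Markov's inequality, with high probability
\begin{equation}\label{eq:frob}
\|\hat A-A\|_F^2=o(Nd_*).
\end{equation}
With high probability $\Omega_1$ also occupies at most a fraction $2\theta$ of each row and column. We condition on $\Omega_1$ and its data, and assume both events.

\emph{Step 2: a correct guess gets most factors right.} Take $\rho=r$ and $M,\alpha,\beta$ from Lemma \ref{lem:factor}. Let $x_i,y_j$ be the rows of $X,Y$, and let $\hat a_i$ be the rows of $\hat A$. Define $\phi(x)=\ez YM^Tx$. This map embeds $\Z^r$ in $\Lr$, and the rows of $A$ are $a_i=\phi(x_i)$. Let $\lambda$ be the least Euclidean length of a nonzero vector in either lattice. Then $\lambda^2\ge cd_*\ge c\ez^2N$.

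Consider the sum of the row space of $A$ and the column space of $\hat V$. It has a linear isometry $O$ into $\R^{2\rmax}$ that sends the columns of $\hat V$ to the first $\rmax$ coordinate vectors. The matrix $T_*=O\phi/\sqrt N$ satisfies
\[
\sqrt N\,|T_*x-f_i|=|\phi(x)-\hat a_i|\quad\text{for all }x\text{ and }i.
\]
Its entries are bounded, by Lemma \ref{lem:factor}(ii). Let $T$ be the allowed matrix nearest to $T_*$. Every $x$ considered in step 3(a) has $|x|\le C/\ez$. So for $c_0$ small, $\sqrt N|(T-T_*)x|\le\lambda/4$.

The minimality of $\hat x_i$ now gives
\[
|\phi(\hat x_i-x_i)|\le2|\hat a_i-a_i|+\lambda/2 .
\]
The left side is either $0$ or at least $\lambda$, so it is at most $4|\hat a_i-a_i|$. Choose $T'$ in the same way for the columns. By \eqref{eq:frob},
\begin{equation}\label{eq:most}
\sum_i|\ez YM^T(\hat x_i-x_i)|^2+\sum_j|\ez XM(\hat y_j-y_j)|^2=o(Nd_*).
\end{equation}
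In particular, $\hat x_i=x_i$ and $\hat y_j=y_j$ for all but $o(N)$ indices. No lower bound on the singular values was used.

\emph{Step 3: refinement is exact.} Write $v_*=\ez Yw_*$, and set
\[
w_i^\circ=M^Tx_i+\one_S(i)\,w_*,\qquad z_j^\circ=My_j .
\]
For $C_0$ large, Lemma \ref{lem:factor} shows that these vectors are allowed in step 3(b). Moreover $\ez (w_i^\circ)^TM^{-1}z_j^\circ=A'_{ij}$. It remains to show that step 3(b) finds them.

Given our conditioning, the positions outside $\Omega_1$ lie in $\Omega_2$ independently with a probability $p'\in[(1-2\theta)p,\,p]$, and they carry fresh noise. Fix a row $i$. The residual of $w_i^\circ$ in column $j$ is $Z_{ij}+b(j)$, where
\[
b(j)=\ez\langle w_i^\circ,\ y_j-\hat y_j\rangle .
\]
This bias is bounded and vanishes when $\hat y_j=y_j$. We claim that $|b|^2=o(d_*)$.

The contribution of $M^Tx_i$ to $b(j)$ is the $i$th coordinate of $\ez XM(y_j-\hat y_j)$, a vector in the column space. By incoherence and \eqref{eq:most}, these squares sum to $o(d_*)$. The contribution of $w_*$ is at most $2\ez\|w_*\|_\beta=O(\sqrt{d_*/N})$, and it occurs for only $o(N)$ indices. This proves the claim.

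Let $w\ne w_i^\circ$ be allowed. Put $v=\ez Y(w-w_i^\circ)$, a bounded nonzero vector of $\Lr$, and $\hat v(j)=\ez\langle w-w_i^\circ,\hat y_j\rangle$. As in \eqref{eq:bhat}, the probability that $w$ fits at least as well as $w_i^\circ$ is at most
\[
\prod_{j:(i,j)\notin\Omega_1}\Bigl(1-p'+p'\exp\Bigl(-\frac{\hat v(j)^2}{8\sigma^2}+\frac{b(j)\hat v(j)}{2\sigma^2}\Bigr)\Bigr).
\]
If $\hat y_j=y_j$, the factor is at most $e^{-p'h(v(j))}$. Otherwise the exponent is at most $b(j)^2/2\sigma^2$, so the factor is at most $e^{Cp\,b(j)^2}$. The factors of the first kind cover all but a fraction $3\theta$ of the columns. By \eqref{eq:flat}, the product is at most
\[
\exp\bigl(o(pd_*)-\kappa p\,d(v)\bigr),\qquad \kappa=(1-2\theta)(1-3\theta\mu r).
\]
Choose $\theta$ so that $\kappa(1+\eta)\ge1+\eta/2$. Summing over $w$ with Lemma \ref{lem:factor}(iv) gives $\Pr(w_i\ne w_i^\circ)\le N^{-1-\eta/3}$ for large $N$.

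For a column $j$, the bias in row $i$ is $\ez\langle x_i-\hat x_i,z_j^\circ\rangle+\one_S(i)v_*(j)$. It is bounded and supported on $o(N)$ rows. Its squared norm is $o(d_*)$, by \eqref{eq:most} and $v_*(j)^2=O(d_*/N)$. So the same estimate applies, with the rows in $S$ counted among the factors of the second kind. A union bound over all rows and columns completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(a) and (c)}

\emph{Part (a).} We first show that every kept matrix agrees with $A'$ almost everywhere.

Let $\Theta$ be the complement of $\Omega_1\cup\Omega_2$. It contains each position independently with probability at least $\theta$. There are $e^{O(N\log N)}$ grid matrices with rank at most $\rmax$ and entries bounded by $C_0$, since each is determined by $\rmax$ rows and $\rmax$ columns. By the Chernoff bound, with high probability all of them satisfy
\begin{equation}\label{eq:sparse}
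\|B-A'\|_0\le N^{3/2}+(2/\theta)\,\|(B-A')_\Theta\|_0 .
\end{equation}

Condition on $\Omega_1,\Omega_2$ and their data, and assume that $A'$ is listed. The positions in $\Theta$ lie in $\Omega_3$ independently with probability at least $\theta p$. Let $\Phi_3$ be the score computed on $\Omega_3$. By \eqref{eq:bhat} and Markov's inequality, with probability at least $1-1/N$ every listed $B$ satisfies
\[
\Phi_3(B)/\Phi_3(A')\le(GN)^2\exp\bigl(-2\theta p\,d((B-A')_\Theta)\bigr).
\]
The algorithm keeps $B$ exactly when $\Phi_3(B)\ge(GN)^{-2}\max\Phi_3$. So $A'$ is kept. Since $G=N^{O(1)}$, every kept $B$ has
\[
d((B-A')_\Theta)\le C\log N/p\le Cd_*\le C\ez N .
\]
Each nonzero entry contributes at least $c\ez^2$ to $d$. Hence $\|(B-A')_\Theta\|_0\le CN/\ez=O(N^2/\log N)$. By \eqref{eq:sparse} and $|S|=o(N)$, we get $\|B-A\|_0=o(N^2)$.

Fix a constant $\gamma'\le\gamma$ such that $\kappa'=1-2\gamma'\mu r$ satisfies $\kappa'(1+\eta)\ge1+\eta/2$. Let $\mathcal B$ be the deterministic set of grid matrices $B$ with
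\[
\rank B\le r,\qquad \|B\|_\infty\le C_0,\qquad \|B-A\|_0\le\gamma'^2mn/(2r).
\]
By Lemma \ref{lem:local}, all of them have rank $r$. So the kept matrices of least rank lie in $\mathcal B$ and include $A'$. It remains to show that with high probability no other member of $\mathcal B$ scores as high as $A'$ on the whole sample. We now drop the conditioning.

For $B\in\mathcal B$, take $I,J,v_i,u_j$ from Lemma \ref{lem:local}, and put $v_i'=v_i-\one_S(i)v_*$. The vectors $v_i',u_j$ determine $B$, and they all vanish only if $B=A'$. Their entries are bounded on $J$ and $I$ respectively, and therefore everywhere, by incoherence.

The matrix $B-A'$ equals $v_i'(j)$ on $[m]\times J$. It equals $u_j(i)$ on the disjoint set $(I\setminus S)\times J^c$. By \eqref{eq:flat},
\[
d(B-A')\ge\kappa'\Bigl(\sum_id(v_i')+\sum_jd(u_j)\Bigr).
\]
So \eqref{eq:bhat} and Lemma \ref{lem:factor}(iv) give
\[
\sum_{B\in\mathcal B\setminus\{A'\}}\Pr(\Phi(B)\ge\Phi(A'))\le\bigl(1+Ce^{-\kappa'pd_*}\bigr)^{N}-1=O(N^{-\eta/2}).
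\]

\emph{Part (c).} Since $\delta(A)\le d_*$, Lemma \ref{lem:list} applies with $S=\emptyset$. Replace step 4 by the rule of Section \ref{sec:select}, with $C_0$ in place of $K_A$. This changes $\ell$ by a constant factor, and the rule outputs $A$ with high probability.

A listed matrix has at most $(2\ell C_0/\ez+1)^{\rmax}=N^{O(1)}$ distinct signed sums of at most $\ell$ rows, and likewise for columns. They can be generated by adding one term at a time. Hence the rule runs in polynomial time. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(b)}

Now $pd_*\le(1-\eta)\log N$. Let $Q_0$ and $Q_1$ be the laws of the data in row $i$ when this row is $a_i$ and $a_i+v_*$, respectively. By \eqref{eq:flat}, $p\,h(v_*(j))=o(1)$ uniformly in $j$. So their affinity is
\[
\omega=\prod_j\bigl(1-p\,h(v_*(j))\bigr)\ge N^{-1+\eta-o(1)}.
\]

Let $\bar Q=\omega^{-1}\sqrt{Q_0Q_1}$ and $\Lambda=\log(dQ_1/dQ_0)$. Under $\bar Q$ the entries of the row are independent. Entry $j$ is observed with probability at most $p$, and then has law $N(A_{ij}+v_*(j)/2,\sigma^2)$. In that case it contributes an $N(0,v_*(j)^2/\sigma^2)$ variable to $\Lambda$. Thus $\E_{\bar Q}\Lambda^2\le p|v_*|^2/\sigma^2=O(\log N)$. By Jensen's inequality,
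\[
\int\min\{dQ_0,dQ_1\}=\omega\,\E_{\bar Q}e^{-|\Lambda|/2}\ge N^{-1+\eta-o(1)}.
\]

Put each row in $S$ independently with probability $\log^{-2}N$. Recovering $S$ consists of $m$ independent testing problems, each with Bayes error at least $N^{-1+\eta-o(1)}$. So any estimator succeeds with probability at most $\exp(-N^{\eta-o(1)})$ under this prior. Since $|S|\le N/\log N$ with high probability, the claim follows. \qed

\subsection{Proof of Corollary \ref{cor:random}}

With high probability, $X^TX$ and $Y^TY$ both equal $(I+o(1))\,nH^2/3$. Then $\mu\le4$, and clearly $\|A\|_\infty\le r$.

Suppose a set of rows of $Y$ does not generate $\Z^r$. Then it lies in a subgroup of prime index at most $\max\{2,r!H^r\}$, because the minors of $Y$ are at most $r!H^r$. There are $n^{O(1)}$ such subgroups, and a random row lies in a given one with probability at most $2/3$. By Hoeffding's inequality, with high probability any $3n/4$ rows of $Y$ generate $\Z^r$, and likewise for $X$. So $A$ is $\frac14$-stable, with lattices $\ez Y\Z^r$ and $\ez X\Z^r$.

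The least squared length in these lattices is $(1+o(1))\ez n/3$. By \eqref{eq:flat}, lattice vectors with $d(v)=O(\ez n)$ have entries $o(1)$, so $d(v)=(1+o(1))|v|^2/8\sigma^2$ for them. Therefore $d_*=(1+o(1))\ez n/(24\sigma^2)$. \qed

\section{Proof of the hardness theorem}

We hide the secret of a Learning with Errors instance in one row of a known matrix, and let the observation noise mask the error vector. Masking of this kind is standard in lattice cryptography. For another use of lattice problems in statistical lower bounds, see \cite{BRST}.

\emph{The lattice.} Take an instance $(R,t)$ of Assumption \ref{ass:lwe} with $b\ge2/\eta$, where $t\in\{0,\dots,q-1\}^r$. Let $L$ be the lattice of $y\in\Z^r$ that are congruent modulo $q$ to a vector in the image of $R$. With probability $1-o(1)$, the following three statements hold.
\begin{itemize}
\item The top $\nu\times\nu$ block $R_1$ of $R$ is invertible modulo $q$.
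\item The error satisfies $|e|\le r$.
\item Every nonzero $y\in L$ has $\|y\|_\infty\ge q/8$.
\end{itemize}
For the last statement, a union bound over the nonzero vectors of $\Z_q^\nu$ gives failure probability at most $q^\nu2^{-r}$.

Let $R_2$ be the lower block of $R$, and let $R'\equiv R_2R_1^{-1}$ have entries in $[0,q)$. The columns of
\[
\Gamma=\begin{pmatrix}I&0\\R'&qI\end{pmatrix}
\]
form a basis of $L$. The entries of $\Gamma^{-1}$ lie in $[-1,1]$, so $\|\Gamma^{-1}\|\le r$. Write $t-e=\Gamma z$ with $z\in\Z^r$. Then $|z|\le H:=r^2q$ for large $r$, and $s$ is easily computed from $z$.

\emph{The matrix.} Let $\ez=1/(Hq)=1/(rq)^2$ and $k=\lceil\ez^{-1/a}/r\rceil$, so that $k\ge rq^2$. Form $Y$ by stacking $k$ copies each of $\Gamma$ and $I_r$. Form $X$ by stacking $k$ copies each of $HI_r$ and $I_r$, followed by one last row $z^T$. Put $A=\ez XY^T$.

Then $m=2rk+1$, $n=2rk$, $\ez\asymp N^{-a}$ and $\|A\|_\infty\le1$. The size $N$ is polynomial in $\nu$, and $N\ge q^2$ gives $r^4\le N^\eta$.

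A row that is repeated $k$ times has leverage at most $1/k$. The last row of $X$ has leverage $z^T(X^TX)^{-1}z\le|z|^2/(kH^2)\le1/k$. Hence $\mu\le3$.

\emph{The competitors are far away.} Let $\gamma=1/(5r)$, so that $\gamma m\le k/2$. Deleting at most $k/2$ rows of $X$ or $Y$ leaves a copy of every row of $I_r$. So $A$ is $\gamma$-stable, with lattices $\ez Y\Z^r$ and $\ez X\Z^r$. Every nonzero vector of either lattice has at least $k$ coordinates of absolute value at least $\ez q/8$.

By Lemma \ref{lem:local}, a competitor either changes at least $ck^2/r$ entries, or changes at least $k/2$ entries by at least $\ez q/8$ each. Therefore, for large $r$,
\[
\delta(A)\ge c\,\ez^2\min\{k^2/r,\ kq^2\}\ge c\,\ez N/r^3\ge\ez N^{1-\eta}.
\]
Thus $A$ belongs to the class in Theorem \ref{thm:hard}.

\emph{The reduction.} We know all of $A$ except its last row $\ez Yz$. Let $\tilde A$ be the known real matrix in which this row is replaced by $\ez Y\Gamma^{-1}t$. Then
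\[
\|\tilde A-A\|_F^2=\ez^2k\bigl(|e|^2+|\Gamma^{-1}e|^2\bigr)\le2\ez^2kr^4\le\ez^2Nr^3 .
\]
Sample $\tilde A$ at density $p$ and add $N(0,1)$ noise, to as many bits as the algorithm reads. Since $p\le\ez^{-2}N^{-1}r^{-4}$, \eqref{eq:tv} shows that these data are within total variation distance $r^{-1/2}$ of true data from $A$.

A polynomial-time recovery algorithm would therefore output $A$ with probability at least $2/3-o(1)$. The last row of $A$ reveals $z$, and hence $s$. This contradicts Assumption \ref{ass:lwe}. \qed

\end{document}
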